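\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\mM}{\mathcal M}
\newcommand{\nN}{\mathcal N}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\wri}{\operatorname{wr}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\el}{\operatorname{el}}
\newcommand{\Rel}{\operatorname{Rel}_\omega}

\title{\textbf{Taming the pseudoholomorphic beasts with polynomials}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gerig proved that the pseudoholomorphic curves in the complement of the zero circles of a near-symplectic form can be counted over $\ZZ$, giving a class in embedded contact homology. The deepest ingredient of his proof is the obstruction bundle gluing theory of Hutchings and Taubes. We give a proof that does without it. Near an elliptic Reeb orbit the almost complex structure in his theorem is integrable, so a curve with $m$ sheets is the zero set of a monic polynomial of degree $m$. The coefficients obey a linear equation, and in terms of them the gluing is unobstructed. We also shorten the construction of the contact form and the description of the curves.
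\end{abstract}

\section{Introduction}

\subsection{Motivation}

By Taubes' theorem \cite{T1,T2}, the Seiberg--Witten invariants of a closed symplectic 4-manifold count pseudoholomorphic curves. Any closed oriented 4-manifold with $b^2_+\ge1$ has a closed 2-form that is symplectic away from finitely many circles, and Taubes \cite{T4} found curves in their complement whenever a Seiberg--Witten invariant is nonzero. Gerig \cite{G1} showed how to count such curves, and in \cite{G2} he related the counts to the Seiberg--Witten invariants modulo 2. Our purpose is to give a simpler proof of the main theorem of \cite{G1}.

The count is a chain in the embedded contact homology (ECH) complex of the boundary of a neighborhood of the circles. The hard part is to show that it is a cycle whose class does not depend on the point and loop constraints. A family of curves can break along an elliptic orbit, with one end of multiplicity $m$ above and several ends of multiplicity one below. The two levels are then joined by a branched cover of a cylinder, which is not transverse. Gerig deals with this by carrying the obstruction bundle analysis of \cite{HT1,HT2} over from symplectizations to his cobordism. We know of no other treatment. Obstruction bundles also underlie the related cobordism maps of Rooney \cite{R}.

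A model shows how to avoid them. In holomorphic coordinates $(w,\zeta)$ near the orbit, the upper curve looks like $\zeta^m=w$ and the lower one like $m$ sheets $\zeta=b_j$. The glued curve looks like
\[
(\zeta-\varepsilon b_1)\cdots(\zeta-\varepsilon b_m)=w .
\]
Its sheets depend on $\varepsilon$ in a singular way. The coefficients of its equation are just sums of a contribution from above and a contribution from below. We therefore glue coefficients instead of sheets, and the implicit function theorem suffices.

Symmetric functions of the sheets are familiar coordinates. They appear on the vortex moduli spaces of Taubes \cite{T5}, and in the work of Donaldson and Smith \cite{DS} and Usher \cite{U}. Our way of gluing, through boundary values on a long cylinder, follows Kronheimer and Mrowka \cite{KM}. The setting and the weights are Gerig's, and the positivity condition on elliptic orbits and its effect on the index are due to Hutchings \cite{H3}.

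\subsection{Near-symplectic geometry}

Let $X$ be a closed connected oriented 4-manifold with $b^2_+(X)\ge1$. Let $\omega$ be a \emph{near-symplectic form}: it is closed, and at each point either $\omega^2>0$, or $\omega=0$ and $\nabla\omega$ has rank three. Its zero set $Z$ consists of $N\ge0$ circles, which as in \cite{G1} we take to be untwisted. Honda \cite[\S4]{Ho} then gives a homeomorphism, smooth off $Z$, from a neighborhood of each circle to a neighborhood of $S^1\times\{0\}$ in $S^1\times\RR^3$. After rescaling $\RR^3$, it carries $\omega$ to a positive constant times the derivative of
\[
\alpha=r^2(3\cos^2\vartheta-1)\,dt-\sqrt6\,r^3\cos\vartheta\sin^2\vartheta\,d\varphi .
\]
The restriction of $\alpha$ to $r=1$ is Taubes' contact form $\lambda_0$, with overtwisted kernel $\xi_0$.

The Liouville flow of $\alpha$ multiplies both coefficients by $e^s$, and their joint norm is a proper function vanishing only at $r=0$. Hence a punctured neighborhood of each circle is $(-\infty,s_0)\times S^1\times S^2$ with $\omega=d(e^s\lambda_0)$. Any function $F<s_0$ on $S^1\times S^2$ defines a tubular neighborhood $\nN=Z\cup\{s<F\}$. Its complement $X_0$ has concave boundary $Y=-\partial X_0$, with contact form $\lambda=e^F\lambda_0$. Attaching $(-\infty,0]\times Y$ to $X_0$ gives the completion $\overline X$.

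Let $\Rel(X)\subset H_2(X_0,\partial X_0;\ZZ)$ consist of the classes bounding the oriented generator of $H_1$ on each component of $Y$. For a surface $\Sigma$ representing $A\in\Rel(X)$, with its boundary orientation, put
\[
\rho(A)=\int_\Sigma\omega-\int_{\partial\Sigma}\lambda .
\]
By Stokes' theorem this depends on neither $\Sigma$ nor $F$. Let $\mathcal E_\omega$ be the set of classes of embedded symplectic spheres of square $-1$ in $X_0$.

\subsection{Main results}

We prove the following two statements of \cite{G1}. The terminology is reviewed in Section~\ref{sec:review}.

\begin{lemma}\label{lem:nbhd}
Given $A\in\Rel(X)$, one can choose $\nN$ so that the contact form $\lambda_A$ on $Y$ is nondegenerate, and each embedded Reeb orbit of action less than $\rho(A)$ is flat and is either positive hyperbolic or $\rho(A)$-positive elliptic.
\end{lemma}

As in \cite{G1}, flatness prescribes both the contact form and the almost complex structure near these orbits. Generic almost complex structures are always taken subject to this.

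\begin{theorem}\label{thm:main}
Let $\nN$ be any neighborhood as in Lemma~\ref{lem:nbhd}, and suppose that $E\cdot A\ge-1$ for all $E\in\mathcal E_\omega$. Fix integers $0\le p\le I$ with $I-p$ even, and an ordered set $[\bar\eta]$ of $p$ classes in $H_1(X;\ZZ)/\mathrm{Torsion}$. Choose $\frac12(I-p)$ points in $X_0$, and disjoint oriented loops representing $[\bar\eta]$. For generic $J$ on $\overline X$, consider the $J$-holomorphic currents that represent $A$, have ECH index $I$, pass through the points and loops, and are asymptotic to admissible orbit sets of $\lambda_A$.
\begin{enumerate}
\item There are finitely many. Each is a disjoint union of embedded curves, of which only tori and planes can be multiply covered.
\item Their count, with the integer weights of Section~\ref{sec:weights}, is an ECH cycle. Its class
\[
Gr^I_{X,\omega,J}(A,[\bar\eta])\in ECH_*(-\partial X_0,\xi_0)
\]
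is independent of the points and of the loops representing $[\bar\eta]$.
\item This class lies in a single grading $g(A,I)$.
\end{enumerate}
\end{theorem}

The asymptotic orbit sets have the oriented generator as their homology class on each component, because $A\in\Rel(X)$.

Besides Honda's normal form, we quote only the general results listed in Section~\ref{sec:review}, all of which are also used in \cite{G1}. The gluing theorem of \cite{HT1,HT2} enters only through the definition of the group in the statement: we do not even use $\partial^2=0$. We also have no need for Morse--Bott perturbations, the general index inequality for multiple covers, or the index $J_0$.

\subsection{Brief outline}

Section~\ref{sec:review} collects the background. Section~\ref{sec:form} proves Lemma~\ref{lem:nbhd}. Sections~\ref{sec:currents}--\ref{sec:limits} describe the currents, their weights and their limits. The main new argument is in Sections~\ref{sec:necks} and~\ref{sec:gluing}. Sections~\ref{sec:chain} and~\ref{sec:gradings} finish the proof of Theorem~\ref{thm:main}.

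\section{Review of pseudoholomorphic curve theory}\label{sec:review}

\subsection{Orbits and curves}

We follow \cite{H2}. An \emph{orbit set} $\Theta$ is a finite collection of embedded Reeb orbits with positive multiplicities. It is \emph{admissible} if its hyperbolic orbits have multiplicity one, and its total action is $\mathcal A(\Theta)$. An embedded elliptic orbit of action $\ell<L$ is \emph{$L$-positive} if its rotation number lies in $(0,\ell/L)$ modulo 1.

On $\RR\times Y$, the almost complex structure $J$ is translation invariant, takes $\partial_s$ to the Reeb field, and preserves $\ker\lambda$ compatibly with $d\lambda$. On $\overline X$ it has this form on the end and is $\omega$-compatible on $X_0$. A \emph{simple curve} is a connected, somewhere injective, punctured $J$-holomorphic curve of finite energy. A \emph{current} is a finite sum $\sum d_kC_k$ of distinct simple curves with positive multiplicities. An end is \emph{simple} if it has multiplicity one.

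The ECH complex is generated by admissible orbit sets, with their positive hyperbolic orbits ordered up to even permutation. Its differential $\partial$ counts currents of ECH index one in $\RR\times Y$ modulo translation, with signs.

If a nonempty current $\cC$ in $\overline X$ represents $A$ and has ends at $\Theta$, then
\[
\rho(A)-\mathcal A(\Theta)=\int_{\cC\cap X_0}\omega+\int_{\cC-X_0}d\lambda>0,
\]
since every curve enters the interior of $X_0$ by the maximum principle. So only finitely many orbit sets matter. Except in Section~\ref{sec:form}, we put $L=\rho(A)$, take $\lambda=\lambda_A$, and consider only orbit sets of action less than $L$.

\subsection{Indices}

Trivialize $\ker\lambda$ so that hyperbolic orbits have rotation number $0$ and elliptic orbits have rotation number $\theta\in(0,\ell/L)$. Any multiplicity $m$ that occurs satisfies $m\theta<1$. Thus every relevant Conley--Zehnder index is $0$ at a hyperbolic orbit and $1$ at an elliptic one.

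Let $c$ be the relative first Chern class and $Q$ the relative intersection pairing, with $Q(\cC)=Q(\cC,\cC)$. Let $\el(\Theta)$ be the total multiplicity of the elliptic orbits in $\Theta$. The ECH index of a current from $\Theta_+$ to $\Theta_-$, and the Fredholm index of a connected curve, become
\begin{equation}\label{eq:indices}
I=c+Q+\el(\Theta_+)-\el(\Theta_-),\qquad \ind=2g-2+n_h+2n_++2c .
\end{equation}
Here $g$ is the genus, $n_h$ the number of hyperbolic ends, and $n_+$ the number of positive elliptic ends. Both indices are additive over levels.

The following results are in \cite[\S4]{H1} and \cite[\S\S3,\,5.1]{H2}. We write $\wri_\pm$ and $\lk_\pm$ for the writhe and linking number of the braids formed by the positive or negative ends, at one orbit or summed over all orbits. The count of singularities is $\delta\ge0$.

\begin{itemize}
\item[(I1)] For distinct simple curves $C$ and $C'$,
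\[
c(C)=\chi(C)+Q(C)+\wri_+-\wri_--2\delta(C),\qquad Q(C,C')=C\cdot C'-\lk_++\lk_- .
\]
\item[(I2)] At each orbit $\lk_+\le0\le\lk_-$. Moreover $\lk_->0$ at an elliptic orbit where both curves have negative ends.
\item[(I3)] At each orbit $\wri_-\ge0$. Also $I(C)\ge\ind(C)+2\delta(C)$, and $I(C)-\ind(C)$ is even if the orbit sets are admissible. Suppose $I(C)=\ind(C)$. Then $C$ is embedded, and its hyperbolic ends and positive ends are simple. At an elliptic orbit $\wri_+=0$, and there is at most one negative end. If that end has multiplicity $m$, then $\wri_-=m-1$.
\item[(I4)] For generic $J$, a current in $\RR\times Y$ has $I\ge0$, with equality only for sums of trivial cylinders. A current with $I=1$ has the form $C_1+\cT$, where $I(C_1)=\ind(C_1)=1$ and $\cT$ is a sum of trivial cylinders.
\end{itemize}

In the last case \eqref{eq:indices} gives $Q(C_1,\cT)=0$. By (I1), (I2) and positivity of intersections,
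\begin{equation}\label{eq:link}
\lk_+(C_1,\RR\times\gamma)=0\quad\text{for each cylinder $\RR\times\gamma$ in $\cT$.}
\end{equation}

\subsection{Regularity, compactness and orientations}\label{sec:standard}

For generic $J$, simple curves are Fredholm regular \cite{W2}. So are unbranched covers of closed simple curves in $\overline X$, by \cite[Theorem B]{W1} applied to the interior of $X_0$. For an immersed curve $C$, regularity means that the deformation operator $D_C$ on its normal bundle is surjective.

By Gromov compactness for currents (\cite[Proposition 3.3]{T3}, \cite[Lemma 5.11]{H2}), the currents representing $A$ have boundedly many components, counted with multiplicity, and these lie in finitely many relative homology classes. By (I1) and (I3) a component has $-\chi\le Q-c$, so its genus is bounded. Hence any sequence of such components has a subsequence converging to a holomorphic building \cite{BEHWZ}.

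Let $D$ be a Cauchy--Riemann operator on a line bundle that is complex linear on its elliptic ends, and whose hyperbolic ends are simple and ordered. Cap off the hyperbolic ends with fixed oriented operators, and deform the result to a complex linear operator. This orients $\det D$, and these are the orientations that define $\partial$ (\cite{BM}, \cite[\S9]{HT2}). They are preserved by linear gluing, and reversed when two hyperbolic ends are exchanged.

\subsection{Flat approximations}\label{sec:flat}

Suppose $\lambda$ is nondegenerate and $L\ge1$ is not the action of an orbit set. Taubes \cite[Part I, \S2.d and Appendix]{T5} constructs an arbitrarily $C^1$-close nondegenerate form with the same orbits of action less than $L$, and with the same actions, types and rotation numbers. It comes with a $J$ that is generic for ECH, and near each of these orbits the pair agrees with an explicit model. Such orbits are called \emph{flat}.

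We need only the elliptic model. In coordinates $(t,z)\in\RR/2\pi\ZZ\times\mathbb C$, it is
\[
\tfrac{2\pi}{\ell}\lambda=(1-\theta|z|^2)\,dt+\tfrac i2(z\,d\bar z-\bar z\,dz),
\]
with the $(1,0)$-forms spanned by $ds+i\lambda$ and $\beta=dz-i\theta z\,dt$. Put
\begin{equation}\label{eq:coords}
w=\exp\left(\tfrac{2\pi}{\ell}s-\tfrac12|z|^2+it\right),\qquad \zeta=|w|^\theta z .
\end{equation}
Then $d\log w=\frac{2\pi}{\ell}(ds+i\lambda)-\bar z\beta$ and $d\zeta=|w|^\theta(\beta+\theta z\,d\log w)$. So $(w,\zeta)$ are holomorphic coordinates.

\section{The near-symplectic Gromov invariant}

\subsection{Changing Taubes' contact form}\label{sec:form}

\begin{proof}[Proof of Lemma~\ref{lem:nbhd}]
Fix $L>\max(\rho(A),1)$ and put $y=-\varphi$. The form $\lambda_0$ is a positive function times $\cos u\,dt+\sin u\,dy$, where the smooth function $u$ on $S^2$ increases from $0$ at one pole to $2\pi$ at the other. Let
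\[
\lambda'=\kappa\left(1-\varepsilon\sin\tfrac u2\right)(\cos u\,dt+\sin u\,dy).
\]
Choose $\kappa>0$ so small that the corresponding hypersurface is close to $Z$, and then take $0<\varepsilon\ll\kappa/L$.

The Reeb field $R$ of a form $a_1(u)\,dt+a_2(u)\,dy$ is proportional to $a_2'\partial_t-a_1'\partial_y$. At the two poles this is a multiple of $\partial_t\pm\frac\varepsilon2\partial_y$, and $\pm\partial_y$ is the positive direction of rotation for $d\lambda'$. So both polar orbits have action $2\pi\kappa$ and rotation number $\varepsilon/2$.

Any other closed orbit lies in a level set of $u$. If its action is $\ell$, its linearized return map is the shear that fixes $R'=\partial_uR$ and sends $\partial_u$ to $\partial_u+\ell R'$. This shear is positive, because $d\lambda'(\partial_u,R')$ equals $1$ when $\varepsilon=0$.

We claim that for every nondegenerate form sufficiently $C^\infty$-close to $\lambda'$, each embedded orbit of action less than $L$ is positive hyperbolic or $L$-positive. Otherwise a sequence of offending orbits would converge to a closed orbit of $\lambda'$ of action at most $L$, and their return maps $M$ would converge too.

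If the limit is a $k$-fold polar orbit, its rotation number $k\varepsilon/2$ is positive and less than both $1/2$ and $2\pi\kappa k/L$. The nearby orbits are then $L$-positive. If the limiting map is a positive shear, then $M$ has trace near $2$. So $M$ is positive hyperbolic, or elliptic with a small rotation angle. That angle has the sign of $d\lambda'(v,Mv)$ for any $v\ne0$, and taking $v=\partial_u$ shows that it is positive. Both cases are contradictions, which proves the claim.

Take such a form and apply Section~\ref{sec:flat}, with an action bound between $\rho(A)$ and $L$. By Gray's theorem the result is isotopic to a form $e^F\lambda_0$ whose conformal factor is $C^0$-close to that of $\lambda'$. This $F$ defines $\nN$. Finally, $L$-positive orbits of action less than $\rho(A)$ are $\rho(A)$-positive.
\end{proof}

\subsection{The currents}\label{sec:currents}

Let $\sigma$ be an ordered collection of disjoint points, oriented loops and oriented arcs in the interior of $X_0$. Its \emph{cost} $|\sigma|$ counts $2$ for each point and $1$ for each loop or arc. We require evaluation maps on simple curves to be transverse to every subcollection, also when an arc is replaced by an endpoint. This holds for generic $J$ given $\sigma$, and for generic $\sigma$ given a generic $J$. A simple curve then has index at least the cost of the constraints that it meets.

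Call a curve in $\overline X$ with $I=\ind=0$ \emph{special} if it is a torus, a plane with a simple elliptic end, or a cylinder with two hyperbolic ends.

\begin{lemma}\label{lem:structure}
If $\cC=\sum d_kC_k$ represents $A$ and meets $\sigma$, then $I(\cC)\ge|\sigma|$. Suppose that $I(\cC)=|\sigma|$, or that $I(\cC)=|\sigma|+1$ and the orbit set of $\cC$ is admissible. Then:
\begin{enumerate}
\item $I(C_k)=\ind(C_k)$ for all $k$, and $\sum_k\ind(C_k)=I(\cC)$;
\item the $C_k$ are embedded and disjoint, and no two have ends at the same elliptic orbit;
\item $d_k=1$ unless $C_k$ is special.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Q_{kl}=Q(C_k,C_l)$. By (I1) and (I2), $Q_{kl}\ge0$ for $k\ne l$, and equality gives the assertions of (2) about this pair. If $C_k$ has $n_e$ elliptic ends, then (I1) and \eqref{eq:indices} give
\begin{equation}\label{eq:square}
2Q_{kk}=\ind+2g-2+n_h+2n_e+2\wri_-+4\delta .
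\end{equation}
So $Q_{kk}\ge0$ unless $C_k$ is an embedded sphere of square $-1$.

The class of such a sphere lies in $\mathcal E_\omega$. To see this, compress the end into a thin collar of $\partial X_0$ by an increasing map $s\mapsto f(s)$ that is $C^1$-close to the identity for $s\ge0$. The form $d(e^{f(s)}\lambda)$ tames $J$, so the compressed sphere is symplectic. Therefore
\[
r_k:=Q(C_k,\cC)-Q_{kk}=(d_k-1)Q_{kk}+\sum_{l\ne k}d_lQ_{kl}
\]
is nonnegative in every case: for a sphere of square $-1$ it equals $[C_k]\cdot A+1$.

By \eqref{eq:indices}, the ECH index is a linear function plus $Q$. Hence $I(\cC)=\sum d_k(I(C_k)+r_k)$, that is,
\[
I(\cC)-|\sigma|=\sum_k d_kr_k+\sum_k d_k\big(I(C_k)-\ind C_k\big)+\sum_k(d_k-1)\ind C_k+\Big(\sum_k\ind C_k-|\sigma|\Big).
\]
All four terms are nonnegative, and the first is even. For an admissible orbit set the second is even by (I3). So is the third, since a curve of odd index has a hyperbolic end and hence $d_k=1$. Under either hypothesis the first three terms therefore vanish. This proves (1), and embeddedness follows from (I3).

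Suppose $Q_{kl}>0$ with $k\ne l$. Then $r_k=0$ forces $Q_{kk}=-1$ and $d_k>d_l$. By symmetry $d_l>d_k$, which is absurd. This proves (2). If $d_k>1$, we now have $\ind(C_k)=Q_{kk}=0$. Then \eqref{eq:square} leaves only a torus, a hyperbolic cylinder, or a plane with an elliptic end of writhe zero. That end is simple by (I3).
\end{proof}

For $j\in\{0,1\}$, let $\mM^j(\Theta,\sigma)$ be the set of currents in the class $A$ with ends at $\Theta$ and ECH index $|\sigma|+j$, equipped with a marked point on each constraint. When $j=1$ we require $\Theta$ to be admissible.

By the lemma and transversality, all components of a current in $\mM^0$ are rigid subject to their constraints. In $\mM^1$ exactly one component moves. So $\mM^1$ is a 1-manifold, with boundary where a marked point reaches the end of an arc. Generically a rigid current meets each constraint only once, so the markings matter only in $\mM^1$.

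\subsection{Orientations and weights}\label{sec:weights}

Let $\cC\in\mM^j(\Theta,\sigma)$. Remove its special tori, and regard the rest as an immersed curve, with $d$ separate copies of each component of multiplicity $d$. An ordering of its hyperbolic ends orients the kernel of its deformation operator. Together with the ordered and oriented constraints, this orients $\mM^j$.

A special torus $C$ of multiplicity $d$ carries Taubes' integer weight $r(C,d)$ \cite[Definition 3.2]{T1}. We use only that it depends on $C$, $d$ and $J$ alone. Give each component of $\mM^j$ the product of the weights of its special tori. For $j=0$, multiplying this product by the orientation sign defines $q(\cC)\in\ZZ$. Put
\[
\Phi(\sigma)=\sum_{\Theta\ \mathrm{admissible}}\ \ \sum_{\cC\in\mM^0(\Theta,\sigma)}q(\cC)\,\Theta .
\]
This is the count in Theorem~\ref{thm:main}, where $\sigma$ consists of the points and loops.

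Up to ordering conventions, these are the weights of \cite{G1}. In particular, a special plane has sign $+1$. Its normal bundle has relative degree zero, while a nonzero decaying solution would wind at least once along its end, and so would have a negative number of zeros. Thus every operator with its asymptotics is invertible.

\subsection{Limits}\label{sec:limits}

Fix an admissible $\Theta$. A \emph{broken current} consists of:
\begin{itemize}
\item a current $\cC_+\in\mM^0(\Theta',\sigma)$, where $\Theta'$ need not be admissible;
\item a current $\cC_-=C_1+\cT$ of ECH index one from $\Theta'$ to $\Theta$, up to translation;
\item a \emph{matching}, which is a bijection at each hyperbolic orbit between the negative ends of $\cC_+$ and the positive ends of $\cC_-$.
\end{itemize}
Matchings that differ by permuting the copies of a special cylinder are identified. If $\Theta'$ is admissible, there is just one matching. We call a connected cover of a trivial cylinder a \emph{connector}.

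\begin{lemma}\label{lem:limits}
Every sequence in $\mM^j(\Theta,\sigma)$ has a subsequence that either converges in $\mM^j(\Theta,\sigma)$ or, if $j=1$, converges to a building of the following kind. It has no nodes, and consists of the components of a broken current, repeated according to multiplicity and joined by connectors. The connectors over hyperbolic orbits, and those below special planes, have degree one.
\end{lemma}

\begin{proof}
Represent the $\nu$-th current by a curve $u_\nu$ with $d$ copies of each component of multiplicity $d$. Then $\ind(u_\nu)=|\sigma|+j$. Pass to a subsequence converging to a building. Its top level defines a current $\cC_+$ that represents $A$ and meets $\sigma$.

By Lemma~\ref{lem:structure} and (I4) there are two cases. In the first, $\cC_+\in\mM^j(\Theta,\sigma)$ and all lower components are connectors. In the second, $j=1$ and $\cC_+\in\mM^0(\Theta',\sigma)$, and exactly one lower component $C_1$ is not a connector.

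In both cases the nonspecial components of $\cC_+$, together with $C_1$ if present, already have total Fredholm index $|\sigma|+j$. By \eqref{eq:indices}, the other nonconstant components have the following indices:
\[
\begin{array}{ll}
-\chi&\text{for a cover of a special torus, a special cylinder or a hyperbolic trivial cylinder,}\\
2g-2+2d&\text{for a cover of degree $d$ of a special plane,}\\
2g-2+2n_+&\text{for a connector over an elliptic orbit.}
\end{array}
\]
All are nonnegative. Nodes and stable constant components contribute positively to the total index. So there are no nodes or constant components, and all the listed indices vanish.

Thus the covers in the first row are unbranched, covers of special planes have degree one, and each connector has genus zero and one positive end. In particular, connectors below special planes have degree one. Hyperbolic ends of $u_\nu$ and $C_1$ are simple, so the unbranched covers of hyperbolic cylinders have degree one too.

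Consider a component of $u_\nu$ whose limit does not contain $C_1$. Its limit has one component in the top level. A branched connector below that would give it two negative ends at one elliptic orbit, contrary to (I3). So it converges without breaking, to an embedded curve or to an unbranched cover of a special torus. Such a cover is regular of index zero, hence isolated. Since our component is simple, the degree must be one.

This gives convergence in $\mM^j$ in the first case, and the stated building in the second.
\end{proof}

In particular, $\mM^0(\Theta,\sigma)$ is finite. An admissible orbit set does not allow a multiply covered special cylinder, so part (1) of Theorem~\ref{thm:main} follows from Lemma~\ref{lem:structure}.

\subsection{Necks as polynomials}\label{sec:necks}

Near a hyperbolic orbit, the graph of a function $a(s,t)\in\RR^2$ over part of the trivial cylinder is $J$-holomorphic exactly when
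\begin{equation}\label{eq:neck}
\partial_sa=\Lambda a+\mathcal R(t,a,\nabla a).
\end{equation}
Here $\Lambda$ is an invertible self-adjoint first order elliptic operator on the circle, and $\mathcal R$ vanishes to second order at $a=\nabla a=0$.

Near an elliptic orbit, we replace the height $s$ by $\frac\ell{2\pi}\log|w|$, with $w$ as in \eqref{eq:coords}. Translation still shifts the height and fixes $z$. A current that is proper of degree $m$ over an annulus in the $w$-plane is the divisor of a unique polynomial
\[
P=z^m+a_1z^{m-1}+\dots+a_m
\]
for which each $|w|^{i\theta}a_i$, $1\le i\le m$, is holomorphic in $w$. These functions are the coefficients of the Weierstrass polynomial in $\zeta$.

So $a=(a_1,\dots,a_m)$ also satisfies \eqref{eq:neck}, now with $\mathcal R=0$ and $\Lambda$ complex linear. The eigenvalues of $\Lambda$ are $\frac{2\pi}\ell(n-i\theta)$, for integers $n$ and $1\le i\le m$. None is zero, because $0<m\theta<1$. Branch points play no role in this description.

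In both cases let $H$ be the Sobolev space $L^2_{5/2}$ of boundary values on a circle. Let $\Pi_\pm$ be the projections onto the positive and negative spectral subspaces $H_\pm$ of $\Lambda$. In the elliptic case, $H_+$ consists of the data for which the Weierstrass coefficients extend holomorphically to $w=0$ and vanish there. Likewise $H_-$ consists of those for which they extend holomorphically to $w=\infty$.

The next lemma is the standard description of a Morse-theoretic neck; compare \cite[\S18]{KM}.

\begin{lemma}\label{lem:neck}
For $x=x_++x_-$ in a small ball in $H$ and any $T\ge1$, equation \eqref{eq:neck} has a small solution on $[-T,0]\times S^1$ with $\Pi_+a(0)=x_+$ and $\Pi_-a(-T)=x_-$. It is unique among $C^1$-small solutions. The same holds for decaying solutions on $(-\infty,0]\times S^1$ with datum $x_+$, and on $[0,\infty)\times S^1$ with datum $x_-$. Write their boundary values as $x_\pm+f_\pm(x_\pm)$. Then, in $C^1$ as functions of $x$,
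\[
\big(\Pi_-a(0),\,\Pi_+a(-T)\big)\longrightarrow\big(f_+(x_+),\,f_-(x_-)\big)\qquad\text{as }T\to\infty .
\]
In the elliptic case $f_\pm=0$.
\end{lemma}

\begin{proof}
Expanding in eigenfunctions shows that
\[
a\mapsto\big((\partial_s-\Lambda)a,\ \Pi_+a(0),\ \Pi_-a(-T)\big)
\]
is an isomorphism $L^2_k\to L^2_{k-1}\oplus L^2_{k-1/2}$, with inverse bounded independently of $T$. The same is true on half-cylinders, even with a small exponential weight. The map $\mathcal R:L^2_3\to L^2_2$ is smooth and vanishes to second order at $0$, with bounds independent of $T$. The implicit function theorem gives existence. The bound for $k=1$, applied to the difference of two solutions, gives uniqueness.

The half-cylinder solutions $a^\pm$ and their derivatives in $x$ decay exponentially. So $a^+(s)+a^-(s+T)$ solves the finite problem up to an error that is exponentially small in $T$, along with its derivative in $x$. The uniform bound on the inverse gives the same estimate for its difference from $a$.
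\end{proof}

On a circle where the sheets of a curve are distinct, passing from sheets to coefficients is a local diffeomorphism of boundary values, with complex linear derivative. The key point is that it matches the two notions of decay. This is where we use equality in the index inequality.

\begin{lemma}\label{lem:key}
The following hold sufficiently far along the ends at an elliptic orbit.
\begin{enumerate}
\item Let $C$ be simple with $I(C)=\ind(C)$. On its negative end, passing to coefficients identifies the boundary values of the decaying solutions of $D_C\psi=0$ with $H_+$.
\item Let $C_1+\cT$ have ECH index one. Let $z_1,\dots,z_k$ be the positive ends of $C_1$ at the orbit, and $n\ge0$ its multiplicity in $\cT$. For $P_0$ monic of degree $n$, the derivative of
\[
(P_0,z_1,\dots,z_k)\longmapsto P_0\prod_j(z-z_j)
\]
at $P_0=z^n$ is an isomorphism of boundary values. It takes the product of the spaces $H_-$ for the factors onto $H_-$.
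\end{enumerate}
\end{lemma}

\begin{proof}
Write all polynomials in the variable $\zeta$. The writhe of a braid with sheets $\zeta_i$ is the winding number of its discriminant $\prod_{i\ne j}(\zeta_i-\zeta_j)$.

(1) Parametrize the end by $w=v^m$ and $\zeta=f(v)$. A solution of $D_C\psi=0$ is a holomorphic variation $\dot f$. Since $0<m\theta<1$, it decays in the coordinate $z$ exactly when $\dot f=O(v)$. For the same reason $f=O(v)$.

The discriminant vanishes to order at least $(m-1)\operatorname{ord}_vf$ in $w$, and the writhe is $m-1$ by (I3). So $f'(0)\ne0$ if $m>1$. For every $m$, it follows that $\partial_\zeta P$ has order exactly $m-1$ in $v$ along the end. Now
\[
\dot P+\partial_\zeta P\cdot\dot f=0 .
\]
If the coefficients of $\dot P$ are $O(w)=O(v^m)$, this gives $\dot f=O(v)$. Conversely, if $\dot f=O(v)$, then the variations of the symmetric functions of the sheets vanish at $w=0$.

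(2) The ends are simple, so the sheets $\zeta_j$ are holomorphic at $w=\infty$, with limits $b_j$. Their writhe is zero by (I3), so the $b_j$ are distinct. If $n>0$, then $\prod\zeta_j$ has winding number zero by \eqref{eq:link}, so the $b_j$ are nonzero. Hence $\zeta^n$ and the factors $\zeta-\zeta_j(w)$ are pairwise coprime on a disc about $w=\infty$. Multiplication of pairwise coprime monic polynomials has invertible derivative. So our derivative is an invertible holomorphic matrix function on this disc, which proves both assertions.
\end{proof}

\subsection{Gluing}\label{sec:gluing}

Given a broken current, order the hyperbolic ends of its two levels compatibly with the matching. Let $q(\cC_-)=\pm1$ compare the orientation of Section~\ref{sec:standard} with the translation direction, as in the definition of $\partial$.

\begin{prop}\label{prop:gluing}
Exactly one end of $\mM^1(\Theta,\sigma)$ converges to each broken current. Its weight, including the boundary orientation, is $\pm q(\cC_+)q(\cC_-)$, where the sign depends only on $\sigma$.
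\end{prop}

\begin{proof}
\emph{Step 1: the equation.} The special tori are rigid and take no part, so we set them aside. Let $C_+$ be the rest of $\cC_+$, with repeated components listed separately. Cut off the ends of $C_+$ and $C_1$ far out, leaving compact surfaces $B_+$ and $B_1$. Translate $B_1$ so that its upper boundary lies at distance $T$ below the boundary of $B_+$.

Join these boundaries by \emph{necks} as follows. By Lemma~\ref{lem:structure} and (I3), the list covers all positive ends of $C_1$.
\begin{itemize}
\item At a hyperbolic orbit, each positive end of $C_1$ has a neck of degree one to the end matched with it.
\item At an elliptic orbit where $C_+$ has special planes, each positive end of $C_1$ has a neck of degree one to its own copy of the plane. It does not matter which copies are used.
\item At any other elliptic orbit where $C_1$ has $k\ge1$ positive ends, $C_+$ has a single end, of multiplicity $m=k+n$. We use one neck of degree $m$. Its $n$ spare sheets continue downward as the divisor of a monic polynomial $P_0$ with decaying coefficients.
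\end{itemize}
Every remaining boundary circle is to be continued by a \emph{tail}, meaning a decaying solution of \eqref{eq:neck} on a negative half-cylinder.

The unknowns are a small $L^2_3$ normal field $\psi$ on $B_+\sqcup B_1$, the marked points, and the boundary value in $H_+$ of each $P_0$. Near the boundary we take the normal fibers to be the discs of constant height and constant $t$. The unknowns then determine a value $b\in H$ at the top of each neck or tail, and a value $b'\in H$ at the bottom of each neck. For a neck of the third kind, $b'$ consists of the coefficients of $P_0\prod(z-z_j)$, where the $z_j$ are the boundary sheets of the graph over $B_1$. The equations are:
\begin{enumerate}
\item[(i)] the graph of $\psi$ is $J$-holomorphic, and the marked points map to $\sigma$;
\item[(ii)] $\Pi_-b=f_+(\Pi_+b)$ at each tail;
\item[(iii)] $(\Pi_-b,\Pi_+b')=(\Pi_-a(0),\Pi_+a(-T))$ at each neck, where $a$ is the solution of Lemma~\ref{lem:neck} with data $\Pi_+b$ and $\Pi_-b'$;
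\item[(iv)] $\psi|_{B_1}$ lies in a fixed hyperplane transverse to the translation direction.
\end{enumerate}
Write this system as $G_T=0$. Its domain and target do not depend on $T$.

A solution gives pieces that agree along the cutting circles. Each sheet meeting $B_+$ or $B_1$ continues smoothly across its circle by elliptic regularity. The remaining factor of a neck polynomial continues as $P_0$ by Morera's theorem. After restoring the tori we obtain a current that represents $A$, meets $\sigma$, and has ECH index $|\sigma|+1$. So it lies in $\mM^1(\Theta,\sigma)$.

\smallskip
\emph{Step 2: existence and uniqueness.} By Lemma~\ref{lem:neck}, $G_T$ converges in $C^1$ to the map $G_\infty$ in which (iii) is replaced by
\[
\Pi_-b=f_+(\Pi_+b),\qquad\Pi_+b'=f_-(\Pi_-b') .
\]
The given curves form a zero of $G_\infty$, with $P_0=z^n$. Consider the linearization there.

At a hyperbolic circle, the boundary condition says that $\psi$ extends over the end as a decaying solution. At a negative elliptic end it says the same, by Lemma~\ref{lem:key}(1). At the bottom of an elliptic neck, Lemma~\ref{lem:key}(2) identifies the linearized expression $\Pi_+\dot b'$, up to an isomorphism, with
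\[
(\Pi_+\dot P_0,\ \Pi_+\dot z_1,\dots,\Pi_+\dot z_k).
\]
Since $\dot P_0$ ranges over $H_+$, the first entry eliminates this unknown. The other entries say that $\psi$ extends over the positive ends as a decaying solution.

The deformation operator is surjective on each end, so cutting off the ends and imposing these conditions changes neither its kernel nor its cokernel. Hence $dG_\infty$ has the kernel and cokernel of the direct sum of $D_{C_+}$, subject to the constraints, and $D_{C_1}$, subject to (iv). Both are isomorphisms.

The implicit function theorem now gives, for all large $T$, a unique zero of $G_T$ in a fixed neighborhood of the given curves. These zeros form a path $\cC_T$ in $\mM^1$ that converges to the broken current.

Conversely, suppose a sequence converges to this broken current as in Lemma~\ref{lem:limits}. Its curves are eventually graphs of normal fields tending to zero over $B_+$ and a translate of $B_1$. Choose the translation to satisfy (iv). Their hyperbolic necks and tails are $C^1$-small graphs. Their remaining pieces lie near elliptic orbits and are proper over the $w$-plane. Whatever connectors appear in the limit, these pieces are therefore divisors of polynomials as in Step 1, with $P_0\to z^n$. So the sequence eventually solves $G_T=0$ near the given curves, and lies on the path $\cC_T$.

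\smallskip
\emph{Step 3: the sign.} The current $\cC_T$ is smooth by Lemma~\ref{lem:structure}. By Weierstrass division, its holomorphic normal fields over an elliptic neck are exactly the variations of the neck polynomial. Lemma~\ref{lem:key}(1) gives the corresponding statement for the tails and the polynomials $P_0$. So the linearization of (i)--(iii) at $\cC_T$ is the constrained deformation operator of $\cC_T$, with the necks and tails replaced by boundary conditions.

Letting $T\to\infty$ therefore identifies the determinant line of the glued curve with $\det D_{C_+}\otimes\det D_{C_1}$. The outward direction along $\mM^1$ corresponds to downward translation of $C_1$. It remains to see that this identification respects the orientations of Section~\ref{sec:standard}.

At hyperbolic necks it is ordinary linear gluing, which does so. We may thus glue those necks first and cap off the remaining hyperbolic ends. The identification at the elliptic necks is still defined, and varies continuously, when we deform the zeroth order terms away from the elliptic necks and tails. Deform them until the operators are complex linear. All the maps at the elliptic necks are complex linear, so the identification becomes complex linear and preserves orientation. The torus weights are unchanged, and the formula follows.
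\end{proof}

\subsection{Equations for cycles and boundaries}\label{sec:chain}

By Lemma~\ref{lem:limits} and Proposition~\ref{prop:gluing}, the 1-manifold $\mM^1(\Theta,\sigma)$ has finitely many components, and its ends correspond bijectively to the broken currents.

\begin{lemma}\label{lem:ends}
The ends with a given upper level $\cC_+\in\mM^0(\Theta',\sigma)$ have total weight $\pm q(\cC_+)\langle\partial\Theta',\Theta\rangle$ if $\Theta'$ is admissible, and $0$ otherwise. The sign depends only on $\sigma$.
\end{lemma}

\begin{proof}
In the admissible case the matching is unique, and we sum Proposition~\ref{prop:gluing} over $\cC_-$. Otherwise we use the usual cancellation \cite[\S1.5]{HT1}. For each $\cC_-$, choose two of its positive ends at one hyperbolic orbit. Exchanging them is an involution on matchings that reverses the sign of the weight. So the weights sum to zero.
\end{proof}

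\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
If $\sigma$ contains no arcs, then $\mM^1(\Theta,\sigma)$ has no boundary. Its ends have total weight zero, so Lemma~\ref{lem:ends} gives $\partial\Phi(\sigma)=0$.

To compare two systems of constraints, pass through a generic third one. It then suffices to change one constraint at a time. Let $\sigma$ denote the others.

To move a point $x$ to $x'$, join them by a generic arc $\gamma$. The boundary of $\mM^1(\Theta,(\gamma,\sigma))$ consists of the rigid currents through $x'$ and through $x$, with opposite orientations. Counting boundary points and ends gives
\[
\Phi(x',\sigma)-\Phi(x,\sigma)=\pm\,\partial\Phi(\gamma,\sigma).
\]

Now let $\eta$ and $\eta'$ be loops with the same class modulo torsion. Since $Z$ has codimension three, $H_1(X_0)=H_1(X)$. So $k(\eta-\eta')=\partial S$ for some integer $k\ge1$ and some 2-chain $S$ in the interior of $X_0$. For a current missing both loops, put
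\[
n(\cC)=\left\lfloor\frac{S\cdot\cC}{k}\right\rfloor .
\]
Along $\mM^1(\Theta,\sigma)$, the intersection number $S\cdot\cC$ jumps by $\pm k$ when the current crosses one of the loops, and is otherwise constant. So $n$ jumps by $\pm1$. The crossings are the points of $\mM^0(\Theta,(\eta,\sigma))$ and $\mM^0(\Theta,(\eta',\sigma))$. Up to an overall sign, the jump is the orientation sign of the former and minus that of the latter.

An upper level $\cC_+\in\mM^0(\Theta',\sigma)$ misses both loops by Lemma~\ref{lem:structure}. So $n=n(\cC_+)$ near each of its ends. On each component of $\mM^1$, the sum of the jumps is the difference between the values at the ends. Lemma~\ref{lem:ends} therefore gives
\[
\Phi(\eta,\sigma)-\Phi(\eta',\sigma)=\pm\,\partial\Big(\sum_{\Theta'\ \mathrm{admissible}}\ \ \sum_{\cC\in\mM^0(\Theta',\sigma)}n(\cC)\,q(\cC)\,\Theta'\Big).\qedhere
\]
\end{proof}

\subsection{Gradings}\label{sec:gradings}

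\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Write $|\Theta|$ for the absolute grading of \cite[Theorem 3.1]{H1}, summed over the components of $Y$. It satisfies $|\Theta|-|\Theta'|=I(B)$ for any relative class $B$ in $Y$ from $\Theta$ to $\Theta'$.

Let $\Sigma$ and $\Sigma'$ be relative classes in $\overline X$ that have ends at $\Theta$ and $\Theta'$ and both represent $A$. Then $\Sigma'=\Sigma+B$ for such a $B$. By additivity of the ECH index, $|\Theta|+I(\Sigma)=|\Theta'|+I(\Sigma')$. Hence
\[
g(A,I):=|\Theta|+I(\Sigma)-I
\]
depends only on $A$ and $I$. Every generator appearing in the count has this grading.
\end{proof}

\end{document}
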